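\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\title{The conjectures of Chv\'atal, Kleitman and Fishburn\\ for multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two vectors in $\prod_{i=1}^n\{0,\dots,2k_i-1\}$ are said to intersect if their $i$-th entries add up to at least $2k_i$ for some $i$.
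We prove that in every downset of this poset, a largest intersecting family consists of the vectors whose $i$-th entry is at least $k_i$, for a suitable $i$.
The case $k_1=\dots=k_n=1$ is Chv\'atal's conjecture, recently proved by Chang, Liu, and Liu.
We also obtain the corresponding extensions of Kleitman's and Fishburn's conjectures, and a sharp correlation inequality in Gaussian space.
In contrast, we show that a subfamily of a downset of sets with no three pairwise disjoint members can exceed the largest star by an unbounded factor.
\end{abstract}

\section{Introduction}
Fix positive integers $k_1,\dots,k_n$, and let
\[
P=\prod_{i=1}^n\{0,1,\dots,2k_i-1\}
\]
be ordered coordinatewise. Its elements are the multisets on $[n]$ in which $i$ occurs fewer than $2k_i$ times.
A family $\calF\subseteq P$ is \emph{intersecting} if for all $a,b\in\calF$, not necessarily distinct, there is an $i\in[n]$ with $a_i+b_i\ge2k_i$.
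This is the sum-intersection property of Patk\'os, Tuza, and Vizer~\cite{PTV} with even thresholds, except that they impose it on distinct vectors only. They proved Erd\H os--Ko--Rado theorems for it.
The \emph{$i$-star} of $\calF$ is the intersecting family
\[
\calF(i)=\{a\in\calF:a_i\ge k_i\}.
\]
We call $\calD\subseteq P$ a \emph{downset} if it contains every vector lying below one of its members.

When all $k_i$ equal $1$, these are the usual notions in $2^{[n]}$.
In that case Chv\'atal~\cite{Chvatal} conjectured that no intersecting subfamily of a downset is larger than the largest star, and Kleitman~\cite{Kleitman} conjectured the same for decreasing weights.
Our main result is that both statements hold for all $k_1,\dots,k_n$.

\begin{theorem}\label{thm:main}
Suppose that $\calD\subseteq P$ is a downset and $\calF\subseteq\calD$ is intersecting. Then
\[
|\calF|\le\max_{i\in[n]}|\calD(i)|.
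\]
More generally, for every decreasing weight $\omega:P\to\mathbb R_{\ge0}$, one of the stars $P(i)$ has maximum weight among the intersecting families in $P$.
\end{theorem}

Friedgut, Kahn, Kalai, and Keller~\cite{FKKK} recast the Boolean conjectures as correlation inequalities, and Chang, Liu, and Liu~\cite{CLL} proved them.
Keevash~\cite{Keevash} then established Kahn's strengthening, and Ellis, Filmus, and Friedgut~\cite{EFF} reduced the proof to a trace computation.
These results concern the Boolean cube, and the obvious reduction to it does not give Theorem~\ref{thm:main}.
If each $k_i$ is a power of two, one can write the entries in binary. This bounds $|\calF|$ by the largest star of a binary digit, whereas $\calD(i)$ is the \emph{smallest} of the stars of the digits of coordinate $i$.

Dong and Mao~\cite{DM} deduced Fishburn's latent-subset conjecture~\cite{Fishburn} from~\cite{CLL}. Their theorem also extends.
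The \emph{complement} of $a\in P$ is the vector $\bar a$ with $\bar a_i=2k_i-1-a_i$, and we put $\check\calF=\{\bar a:a\in\calF\}$.
We say that $\calF$ is \emph{dual intersecting} if both $\calF$ and $\check\calF$ are intersecting.
Let $\calF^L$ consist of the vectors outside $\calF$ that lie below a member of $\calF$.

\begin{theorem}\label{thm:fishburn}
If $\calF\subseteq P$ is dual intersecting, then $|\calF^L(i)|\ge|\calF(i)|$ for some $i\in[n]$.
\end{theorem}

One may also try to extend Chv\'atal's conjecture by forbidding three pairwise disjoint sets instead of two.
Ellis, Filmus, and Friedgut~\cite{EFF} considered the related fractional independence number of the disjointness graph of a downset. They found a downset in which it equals $22.75$ while the largest star has size $22$.
We show that neither extension holds even up to a constant factor.

\begin{theorem}\label{thm:matching}
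For every integer $L\ge3$ and every prime $q$, there are a downset $\calD\subseteq2^{[n]}$ with $n=O_L(q^L\log q)$ and a family $\calF\subseteq\calD$ such that
\[
|\calF|>q\max_{i\in[n]}|\calD(i)|,
\]
and every subfamily of $\calF$ with at most $L$ members is a union of two intersecting families.
\end{theorem}

Such an $\calF$ has no three pairwise disjoint members. Taking $L=3$ and giving each member weight $1/2$ shows that the fractional independence number can exceed the largest star by a factor of order $(n/\log n)^{1/3}$.

The proof of Theorem~\ref{thm:main} uses the trace argument of~\cite{CLL,EFF}. The new ingredient is the basis in Lemma~\ref{lem:basis}, which replaces the Walsh basis.
We fall short of the main questions that remain in this area: we settle neither the uniform analogue of Chv\'atal's conjecture, due to Holroyd and Talbot~\cite{HT} and Borg~\cite{Borg}, nor the inertia conjecture of~\cite{EFF}.
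For odd thresholds we obtain only the partial result in Remark~\ref{rem:odd}.

In Section~\ref{sec:pre} we construct the basis.
Section~\ref{sec:main} contains a weighted star inequality, from which we derive Theorems~\ref{thm:main} and~\ref{thm:fishburn} and the Gaussian inequality.
Theorem~\ref{thm:matching} is proved in Section~\ref{sec:matching}.

\section{Preliminaries}\label{sec:pre}
An \emph{upset} is a family whose complement in $P$ is a downset.
A family is \emph{antipodal} if it contains exactly one of $a$ and $\bar a$ for each $a\in P$. Note that $a\ne\bar a$, because every chain has an even number of elements.
Two vectors $a,b$ fail to intersect precisely when $b\le\bar a$. Hence an upset $\calH$ is intersecting if and only if $\calH\cap\check\calH=\varnothing$.

\begin{lemma}\label{lem:maximal}
Every intersecting family in $P$ is contained in an antipodal upset.
\end{lemma}

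\begin{proof}
Extend the family to a maximal intersecting family $\calB$. Then $\calB$ is an upset and contains no complementary pair.
Suppose that the set $\{a:a,\bar a\notin\calB\}$ is nonempty, and let $a$ be a maximal element of it.
This set also contains $\bar a\ne a$, so $a\not\le\bar a$, and $a$ intersects itself.
Since $\bar a\notin\calB$, no $b\in\calB$ satisfies $b\le\bar a$.
Thus $\calB\cup\{a\}$ is intersecting, a contradiction.
\end{proof}

We give the complex functions on $P$ the inner product
\[
\langle f,g\rangle=\frac1{|P|}\sum_{x\in P}f(x)\overline{g(x)}.
\]
For $a\in P$, put $S(a)=\{i\in[n]:a_i\ge k_i\}$.
We need a basis that is closed under multiplication and records the sets $S(a)$. Its initial segments must also contain functions supported on the principal upsets.

\begin{lemma}\label{lem:basis}
There is an orthonormal basis $(\varphi_a)_{a\in P}$ with the following properties.
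\begin{enumerate}
\item[(i)] The functions $\varphi_a$ have modulus $1$ and form a group under pointwise multiplication. If $\varphi_a\overline{\varphi_b}=\varphi_c$, then $S(c)=S(a)\triangle S(b)$.
\item[(ii)] For all $a,x\in P$, we have $\varphi_a(\bar x)=(-1)^{|S(a)|}\varphi_a(x)$.
\item[(iii)] For every $a\in P$, there is a function
\[
\psi_a\in\varphi_a+\operatorname{span}\{\varphi_b:b\le a,\ b\ne a\}
\]
that vanishes outside $\{x\in P:x\ge a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $n=1$, and write $k=k_1$. Fold the chain about its midpoint by setting
\[
(s(x),m(x))=
\begin{cases}
(-1,\;k-1-x),&0\le x<k,\\
(+1,\;x-k),&k\le x<2k.
\end{cases}
\]
This is a bijection from $P$ onto $\{\pm1\}\times\{0,\dots,k-1\}$, and
\begin{equation}\label{eq:fold}
s(\bar x)=-s(x),\qquad m(\bar x)=m(x).
\end{equation}
Let $\zeta$ be a primitive $k$-th root of unity. For $0\le j<k$, define
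\[
\varphi_j(x)=\zeta^{jm(x)},\qquad\varphi_{k+j}(x)=s(x)\zeta^{jm(x)}.
\]
Under the bijection, these are the $2k$ characters of the group $\{\pm1\}\times\mathbb Z/k\mathbb Z$, so they are orthonormal.
The factor $s$ occurs in $\varphi_a$ exactly when $a\ge k$. This gives (i), and (ii) follows from~\eqref{eq:fold}.

For $0\le j<k$, define
\[
\psi_j(x)=\prod_{t=k-j}^{k-1}\bigl(\zeta^{m(x)}-\zeta^t\bigr),
\qquad
\psi_{k+j}(x)=\bigl(1+s(x)\bigr)\prod_{t=0}^{j-1}\bigl(\zeta^{m(x)}-\zeta^t\bigr),
\]
where an empty product equals $1$.
Each product is a monic polynomial of degree $j$ in $\zeta^{m(x)}$. Hence $\psi_a-\varphi_a$ is a linear combination of $\varphi_0,\dots,\varphi_{a-1}$ for every $a$.
If $x<j$, then $k-j\le m(x)\le k-1$, and so $\psi_j(x)=0$.
If $x<k$, then $1+s(x)=0$, and if $k\le x<k+j$, then $0\le m(x)\le j-1$. In both cases $\psi_{k+j}(x)=0$.
This proves (iii).

For general $n$, carry out this construction in each coordinate, and set
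\[
\varphi_a(x)=\prod_{i=1}^n\varphi^{(i)}_{a_i}(x_i),
\qquad
\psi_a(x)=\prod_{i=1}^n\psi^{(i)}_{a_i}(x_i).
\]
Orthonormality and properties (i)--(iii) pass to these products.
\end{proof}

For a function $f$ on $P$, write $\widehat f(c)=\langle f,\varphi_c\rangle$.

\section{Proof of the main theorem}\label{sec:main}
We begin with a weighted star inequality.
In the Boolean case its coefficients are those of Kahn (see~\cite{FKKK}), and it corresponds to~\cite[Proposition~5.3]{CLL} and to the normalized star bound in~\cite{DM}.

\begin{theorem}\label{thm:weighted}
Let $\calH\subseteq P$ be an intersecting upset, and put $h=\mathbf 1_{\calH}-\mathbf 1_{\check\calH}$. For $i\in[n]$, let
\[
\lambda_i=\sum_{\substack{c\in P,\ S(c)\ne\varnothing\\ \max S(c)=i}}|\widehat h(c)|^2.
\]
Then $\sum_i\lambda_i=2|\calH|/|P|\le1$, and every decreasing $\omega:P\to\mathbb R_{\ge0}$ satisfies
\begin{equation}\label{eq:weighted}
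\sum_{a\in\calH}\omega(a)
\le\sum_{i=1}^n\lambda_i\sum_{a\in P(i)}\omega(a)
\le\frac{2|\calH|}{|P|}\max_{i\in[n]}\sum_{a\in P(i)}\omega(a).
\end{equation}
\end{theorem}

\begin{proof}
We have $h(\bar x)=-h(x)$. If $S(c)=\varnothing$, then $\varphi_c(\bar x)=\varphi_c(x)$ by Lemma~\ref{lem:basis}(ii), and therefore $\widehat h(c)=0$.
Since $\calH$ and $\check\calH$ are disjoint, Parseval's identity gives
\[
\sum_{i=1}^n\lambda_i=\langle h,h\rangle=\frac{2|\calH|}{|P|}\le1.
\]
This also yields the second inequality in~\eqref{eq:weighted}.
A nonnegative decreasing weight is a nonnegative combination of indicator functions of downsets. It remains to show that
\begin{equation}\label{eq:goal}
|\calH\cap\calD|\le\sum_{i=1}^n\lambda_i|\calD(i)|
\end{equation}
for every downset $\calD$.

Let $W=\operatorname{span}\{\varphi_a:a\in\calD\}$, and let $\Pi$ be the orthogonal projection onto $W$.
Define $T:W\to W$ by $Tf=\Pi(hf)$. As $h$ is real, $T$ is self-adjoint.

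\medskip
\noindent\textbf{Step 1. Bound $\Tr T^2$ from below.}
Let $a\in\calH\cap\calD$. By Lemma~\ref{lem:basis}(iii), the function $\psi_a$ lies in $W$, because $\calD$ is a downset. It is supported on $\calH$, because $\calH$ is an upset. Thus $T\psi_a=\psi_a$.
The functions $\psi_a$ are linearly independent, since their expansions in the basis are unitriangular.

By Lemma~\ref{lem:basis}(ii), the reflected functions $x\mapsto\psi_a(\bar x)$ also lie in $W$.
They are linearly independent and supported on $\check\calH$, so they are eigenvectors of $T$ with eigenvalue $-1$.
Hence $1$ and $-1$ both have multiplicity at least $|\calH\cap\calD|$. All eigenvalues of $T$ are real, so
\begin{equation}\label{eq:lower}
\Tr T^2\ge2|\calH\cap\calD|.
\end{equation}

\medskip
\noindent\textbf{Step 2. Bound $\Tr T^2$ from above.}
For $a,b\in\calD$, the corresponding matrix entry of $T$ is
\[
\langle h\varphi_b,\varphi_a\rangle
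=\langle h,\varphi_a\overline{\varphi_b}\rangle
=\widehat h(c),
\qquad\text{where }\varphi_c=\varphi_a\overline{\varphi_b}.
\]
Let $N(c)$ be the number of pairs $(a,b)\in\calD^2$ with $\varphi_a\overline{\varphi_b}=\varphi_c$. Then
\[
\Tr T^2=\sum_{c:\,S(c)\ne\varnothing}N(c)\,|\widehat h(c)|^2.
\]
Fix $c$ and $i\in S(c)$. By Lemma~\ref{lem:basis}(i), exactly one member of each pair counted by $N(c)$ belongs to $\calD(i)$. That member, together with its position in the pair, determines the pair.
So $N(c)\le2|\calD(i)|$. Taking $i=\max S(c)$, we obtain
\[
\Tr T^2\le2\sum_{i=1}^n\lambda_i|\calD(i)|.
\]
Together with~\eqref{eq:lower}, this proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upset $\calH$ generated by an intersecting family is intersecting. By Theorem~\ref{thm:weighted}, its weight is at most that of the heaviest star. The first assertion is the case $\omega=\mathbf 1_{\calD}$.
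\end{proof}

For Theorem~\ref{thm:fishburn} we follow the strategy of Dong and Mao~\cite{DM}. One further averaging step is needed, since a star now has several layers.

\begin{proof}[Proof of Theorem~\ref{thm:fishburn}]
We may assume that $\calF\ne\varnothing$. For $a\in\calF$, the complementary sets $S(a)$ and $S(\bar a)$ are both nonempty, so $n\ge2$.
Let $\calD=\calF\sqcup\calF^L$ be the downset generated by $\calF$. Then $\check\calD$ is the upset generated by $\check\calF$, and is intersecting.
By Lemma~\ref{lem:maximal}, there is an antipodal upset $\calB\supseteq\calF$. Relabel the coordinates so that $|\calB(n)|\le|\calB(j)|$ for all $j$.
As $\calF(n)\subseteq\calB\cap\calD(n)$ and $|\calD(n)|=|\calF(n)|+|\calF^L(n)|$, it is enough to prove that
\begin{equation}\label{eq:half}
2|\calB\cap\calD(n)|\le|\calD(n)|.
\end{equation}

\noindent\textbf{Step 1. Average over the layers of the star.}
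Let $Q$ be the product of the first $n-1$ chains, and let $\ell$ range over $\{k_n,\dots,2k_n-1\}$. Define
\[
\calE_\ell=\{y\in Q:(y,\ell)\in\calD\},
\qquad
\beta(y)=\frac1{k_n}\sum_\ell\mathbf 1_{\calB}(y,\ell).
\]
For fixed $y$, the sequence $\mathbf 1_{\calD}(y,\ell)$ decreases with $\ell$, while $\mathbf 1_{\calB}(y,\ell)$ increases.
Applying Chebyshev's sum inequality and summing over $y$ gives
\begin{equation}\label{eq:chebyshev}
|\calB\cap\calD(n)|\le\sum_\ell\sum_{y\in\calE_\ell}\beta(y).
\end{equation}

\medskip
\noindent\textbf{Step 2. Bound the weights of the stars in $Q$.}
The weight $\omega(y)=\beta(\bar y)$ is decreasing on $Q$. For $j\in[n-1]$,
\[
\sum_{y\in Q(j)}\omega(y)=\frac{|\calB(n)\setminus\calB(j)|}{k_n}.
\]
Complementation exchanges $P(n)\setminus P(j)$ and $P(j)\setminus P(n)$, each of size $|P|/4$. Since $\calB$ is antipodal,
\[
|\calB(n)\setminus\calB(j)|+|\calB(j)\setminus\calB(n)|=\frac{|P|}4=\frac{k_n|Q|}2.
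\]
The first term is at most the second, because $|\calB(n)|\le|\calB(j)|$. So every star of $Q$ has weight at most $|Q|/4$.

\medskip
\noindent\textbf{Step 3. Apply Theorem~\ref{thm:weighted} to each layer.}
For $y,z\in\calE_\ell$, the complements of $(y,\ell)$ and $(z,\ell)$ intersect. They cannot do so in coordinate $n$, since $\ell\ge k_n$.
Hence $\check\calE_\ell$ is an intersecting upset in $Q$, and~\eqref{eq:weighted} gives
\[
\sum_{y\in\calE_\ell}\beta(y)=\sum_{y\in\check\calE_\ell}\omega(y)
\le\frac{2|\calE_\ell|}{|Q|}\cdot\frac{|Q|}4=\frac{|\calE_\ell|}2.
\]
Since $\sum_\ell|\calE_\ell|=|\calD(n)|$, substituting into~\eqref{eq:chebyshev} proves~\eqref{eq:half}.
\end{proof}

Inequality~\eqref{eq:weighted} loses nothing as the chains grow, so it has a continuous limit. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$.

\begin{corollary}\label{cor:gauss}
Let $B\subseteq\mathbb R^n$ be an increasing Borel set with $B\cap(-B)=\varnothing$, and let $g\ge0$ be a bounded decreasing Borel function. Then
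\[
\int_Bg\,d\gamma\le2\gamma(B)\max_{i\in[n]}\int_{\{x_i>0\}}g\,d\gamma.
\]
In particular, if $\gamma(B)=1/2$, then every bounded increasing Borel function $f$ satisfies
\[
\Cov_\gamma(f,\mathbf 1_B)\ge\min_{i\in[n]}\Cov_\gamma\bigl(f,\mathbf 1_{\{x_i>0\}}\bigr).
\]
\end{corollary}

\begin{proof}
Applying an odd increasing bijection in each coordinate, we may replace $\gamma$ by the uniform probability measure on $(-1,1)^n$.
Take all $k_i$ equal to $k$. For $a\in P$, let
\[
C_a=\prod_{i=1}^n\Bigl(\frac{a_i}k-1,\frac{a_i+1}k-1\Bigr),
\qquad
\omega(a)=\int_{C_a}g\,d\gamma.
\]
The cells are translates of one another, so $\omega$ is decreasing and $\calH=\{a:C_a\subseteq B\}$ is an upset. Since $C_{\bar a}=-C_a$, this upset is intersecting.

If $C_a$ meets $B$, then all later cells on the diagonal $a+\mathbb Z(1,\dots,1)$ lie in $B$.
There are at most $n(2k)^{n-1}$ diagonals, so the cells indexed by $\calH$ cover $B$ up to measure $n/(2k)$.
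Apply~\eqref{eq:weighted} and let $k\to\infty$. For the second assertion, take $g=\sup f-f$.
\end{proof}

\begin{remark}\label{rem:odd}
Consider instead the threshold $2k+1$ on $\{0,\dots,2k\}^n$.
The vectors whose first entry different from $k$ exists and exceeds $k$ form an intersecting family $\mathcal L$, of the kind that is extremal in~\cite{PTV}.
It is larger than every star $\{a:a_i>k\}$ when $n\ge2$, so the parity assumption in Theorem~\ref{thm:main} is necessary.

Suppose that the downset $\calD$ is invariant under permutations of the coordinates. Then $\mathcal L\cap\calD$ is a largest intersecting subfamily.
To see this, partition $\calD$ according to the set $J=\{i:a_i=k\}$. The part with $J=[n]$ contains no member of an intersecting family.
In any other part, delete the coordinates in $J$ and lower each entry above $k$ by one. This produces a downset with threshold $2k$ and the same intersecting pairs.
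By Theorem~\ref{thm:main} and symmetry, the star of the first coordinate outside $J$ is optimal in that part, and these stars together form $\mathcal L\cap\calD$.
We do not know whether, for an arbitrary downset, $\mathcal L\cap\calD$ is optimal for some order of the coordinates.
\end{remark}

\section{Proof of Theorem~\ref{thm:matching}}\label{sec:matching}
We start from a standard type of integrality gap for packing problems and replace each point by a block. This allows a constant fraction of the resulting downset to be used.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
The $L$-dimensional projective space over $\mathbb F_q$ has $v=(q^{L+1}-1)/(q-1)$ points and $v$ hyperplanes.
Each hyperplane has $t=(q^L-1)/(q-1)$ points, each point lies in $t$ hyperplanes, and any $L$ hyperplanes have a common point.

Replace the points $p$ by disjoint blocks $X_p$ of size $b=\lceil2L^2\ln(2t)\rceil$. The ground set then has $n=vb=O_L(q^L\log q)$ elements.
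For a hyperplane $\pi$, put $G_\pi=\bigcup_{p\in\pi}X_p$ and
\[
\calF_\pi=\Bigl\{A\subseteq G_\pi:|A\cap X_p|>\frac{L-1}{2L}\,b\ \text{ for all }p\in\pi\Bigr\}.
\]
Let $\calD=\bigcup_\pi2^{G_\pi}$ and $\calF=\bigcup_\pi\calF_\pi$.

\medskip
\noindent\textbf{Step 1. Compare $\calF$ with the stars.}
By Hoeffding's inequality, a uniformly random subset of $G_\pi$ violates the condition at a given point with probability at most $e^{-b/(2L^2)}\le1/(2t)$. Hence $|\calF_\pi|\ge2^{tb-1}$.
A member of $\calF_\pi$ meets exactly the blocks of $\pi$, so the families $\calF_\pi$ are disjoint.
Each element $i$ lies in $t$ of the sets $G_\pi$, so $|\calD(i)|\le t\,2^{tb-1}$. Since $v=qt+1$,
\[
|\calF|\ge v\,2^{tb-1}>q\max_{i\in[n]}|\calD(i)|.
\]

\medskip
\noindent\textbf{Step 2. Exclude short odd cycles.}
Suppose that $A_1,\dots,A_\ell\in\calF$, where $3\le\ell\le L$ is odd and cyclically consecutive sets are disjoint.
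Every element then lies in at most $(\ell-1)/2$ of these sets.
Their hyperplanes have a common point $p$, and so
\[
\ell\,\frac{L-1}{2L}\,b<\sum_{j=1}^\ell|A_j\cap X_p|\le\frac{\ell-1}2\,b.
\]
This forces $\ell>L$, a contradiction.
Therefore the disjointness graph on any $L$ or fewer members of $\calF$ is bipartite. As the members are nonempty, its two colour classes are intersecting families.
\end{proof}

\section*{Statement on AI use}
The results and the text of this paper were produced by an AI system. The proofs have not been independently checked.

\end{document}
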